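\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newcommand{\cC}{\mathcal C}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\sm}{\setminus}

\title{Polynomial-Time Separator Theorems for Minor-Free Matroids with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Seymour, and Thomas showed how to find, in polynomial time, a separator of size $O(\sqrt n)$ in a graph
excluding a fixed minor. We do the same for matroids represented over a finite field, that is, for linear codes. Fix
$q$ and $h$, and let $M$ be a matroid of rank $r$ over $\GF(q)$ that has neither $M(K_h)$ nor its dual as a minor. We
give a deterministic polynomial-time algorithm that finds balanced separations, and even a path-decomposition, of
order $O(\sqrt r)$. The bound is optimal and both exclusions are necessary. It follows from a stronger bound that does
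not depend on the size of $M$: given any partition into parts $P$, each having at most half of the weight, we find a
balanced separation of order $O\big(\sqrt{\sum_P\lambda(P)^2}\big)$, where $\lambda$ is the connectivity function.
When only one of the two minors is excluded, we give a polynomial-time $O(\sqrt{\log k})$-approximation for the
branch-width $k$. This matches the ratio of Feige, Hajiaghayi, and Lee for the treewidth of graphs. Earlier
approximation algorithms for matroid branch-width take time exponential in $k$. As an application, we construct
trellises with $2^{O(\sqrt r)}$ states in polynomial time. The proofs use no matroid structure theorem.
\end{abstract}

\section{Introduction}
Let $M$ be the matroid on the set $E$ of columns of a matrix over $\GF(q)$, with rank function $r$. The \emph{order}
of a set $X\subseteq E$ is
\[
  \lambda(X)=r(X)+r(E\sm X)-r(E),
\]
the dimension of the intersection of the spans of $X$ and $E\sm X$. Given non-negative weights $w$ on $E$, we call $X$
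a \emph{separator} if $w(X),w(E\sm X)\le(1-\beta)w(E)$ for a constant $\beta>0$. In the cycle matroid $M(G)$ of a
graph, the order plays the role of the number of vertices shared by the two sides.

Lipton and Tarjan~\cite{LT} found separators of size $O(\sqrt n)$ in planar graphs, and Alon, Seymour, and
Thomas~\cite{AST} found them in $K_h$-minor-free graphs. Plotkin, Rao, and Smith~\cite{PRS} obtained size
$O(h\sqrt{n\log n})$. Wulff-Nilsen~\cite{WN}, whose paper is our starting point, reduced the time for that bound to
$\mathrm{poly}(h)n^{5/4+\epsilon}$. For graphs the main questions have since been answered. Bonnet, Korhonen, Le, Li,
and Masa\v{r}\'ik~\cite{BKLLM} achieve size $\mathrm{poly}(h)\sqrt n$ in time $\mathrm{poly}(h)n$. Lin~\cite{Lin} and
Conroy, Le, and Spalding-Jamieson~\cite{CLS} prove the optimal size $O(h\sqrt n)$.

\subsection{Separators for matroids}
The cycle matroid of a cubic expander has no separator of sublinear order. Neither has its dual, since $\lambda$ is
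invariant under duality. A separator theorem for a minor-closed class of matroids must therefore exclude a graphic and
a cographic matroid. We call a matroid \emph{$K_h$-free} if it has neither $M(K_h)$ nor $M^*(K_h)$ as a minor.

The graph algorithms above rely on paths, balls, and vertex neighbourhoods, none of which a matrix provides. The
general tool for matroids is the algorithm of Oum and Seymour~\cite{OS}, which approximates the branch-width $k$ within
a constant factor in time $2^{O(k)}n^{O(1)}$; see Korhonen and Oum~\cite{KO} for the present state of such algorithms.
For $k$ near $\sqrt n$ this is far from polynomial. Geelen, Gerards, and Whittle have announced a structure theory for
minor-closed classes over finite fields~\cite{GGW2}, from which the existence of small separators might be derived. We
know of no published derivation, and we do not use that theory.

\subsection{Our separator theorems}
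Throughout, $q$ and $h\ge3$ are fixed and constants may depend on them. Our main result, Theorem~\ref{Thm:Sep}, takes
a $K_h$-free matroid together with a partition, and finds in deterministic polynomial time a separator of order
$O\big(\sqrt{\sum_P\lambda(P)^2}\big)$. The partition into single elements gives $O(\sqrt n)$. The form of the bound
recalls the Euclidean-norm theorem of Gazit and Miller~\cite{GM} for plane graphs.

The algorithm tries to build a clique minor. In place of branch sets it uses a constant number of circuits that are
expensive to cut off, and it joins them by circuits that are cheap to cut off. The attempt must fail, and the failure
exposes a separator. The main difficulty is to find the first kind of circuit: it must be expensive to cut off, but not
so expensive that contracting it destroys the rest of the matroid.

Our second result, Theorem~\ref{Thm:Approx}, approximates the branch-width $k$ within $O(\sqrt{\log k})$ when just
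one of $M(K_h)$ and $M^*(K_h)$ is excluded. It is the matroid analogue of the treewidth approximation in~\cite{FHL}.

We have borrowed several ideas. Davies, Hatzel, Knauer, McCarty, and Ueckerdt~\cite{DHKMU} introduced the use of
Haussler's packing lemma to find short circuits. Our cost function is a computable substitute for the tangle rank
of~\cite{GGRW}. A potential that trades order against weight appears in~\cite{AST}, and the joining of a few highly
linked connected sets appears in~\cite{DGJT}. Our way of making circuits heavier is related to Seymour's lemma on
longest circuits (see~\cite{DOO}). Theorem~\ref{Thm:Approx} combines~\cite{OS} and~\cite{ARV} with a matroid version
of the matching player of~\cite{KRV}.

The results have two limitations. Our constants are far from polynomial in $h$, and the exponent of the running time
in Theorem~\ref{Thm:Sep} depends on $h$ and $q$. The exponent in Theorem~\ref{Thm:Approx} does not.

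\subsection{Applications}
We order the elements of a $K_h$-free matroid of rank $r$, in polynomial time, so that every prefix has order
$O(\sqrt r)$. For codes this is the problem of ordering the coordinates to get a small trellis, whose exact solution is
NP-hard in general~\cite{Kashyap}. It gives maximum-likelihood decoding in time $2^{O(\sqrt r)}n^{O(1)}$. We also show
that $\sqrt n$ is the true order of growth of the branch-width in every minor-closed class where it is neither bounded
nor linear.

\section{Definitions and Notation}\label{sec:Prelim}
We follow Oxley~\cite{Oxley}. All matroids are given by matrices over $\GF(q)$. A \emph{cycle} of a matroid $H$ is a
vector in the null space of its matrix. We write $\cC_H(X)$ for the space of cycles supported in $X$, and $|_A$ for
restriction to the coordinates in $A$. Circuits are the minimal non-empty supports of cycles, and we identify a circuit
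with its cycle, up to scaling. Any cycle can be written, in polynomial time, as a combination of circuits inside its
support. The cycles of $H/U$ are the restrictions of the cycles of $H$. We have
$\lambda_H(X)=\dim\cC_H(E)|_X-\dim\cC_H(X)$.

A \emph{branch-decomposition} is a subcubic tree with leaf set $E$. Its \emph{width} is the largest order of a set
displayed by an edge, and the \emph{branch-width} is the least possible width.

The function $\lambda$ is symmetric and submodular. It is monotone under minors:
$\lambda_{H'}(X\cap E(H'))\le\lambda_H(X)$ if $H'$ is a minor of $H$. We need three more facts.
\begin{Lem}\label{Lem:Basic}
Let $H$ be a matroid on $E$.
\begin{enumerate}
\item[(a)] If $U\subseteq Y$ and $S\subseteq E\sm U$, then $\lambda_H(Y\cup S)\le\lambda_H(Y)+\lambda_{H/U}(S)$.
\item[(b)] For all $Y$ and $Z$, $\lambda_H(Y)\ge\lambda_{H|Z}(Y\cap Z)+\lambda_{H/Z}(Y\sm Z)$.
\item[(c)] If $A\subseteq U$ and $(S,O)$ is a partition of $E\sm U$, then
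\begin{align*}
\lambda_{H/(U\sm A)}(A\cup S)&=r_{H/U}(S)+r_{H/(U\sm A)}(O)-r(H/U)\\
 &=\lambda_{H/U}(S)+\dim\cC_H(E\sm S)|_A-\dim\cC_H(U)|_A .
\end{align*}
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), put $O=E\sm(Y\cup S)$. Then $\lambda_H(O)-\lambda_{H/Y}(O)=r(O)+r(Y)-r(O\cup Y)\le\lambda_H(Y)$, and
$\lambda_{H/Y}(O)\le\lambda_{H/U}(S)$. For (b), add the inequality $r(Y)\ge r(Y\cap Z)+r_{H/Z}(Y\sm Z)$ to the same
inequality for $E\sm Y$. For (c), expand the ranks, using $\dim\cC_H(X)|_A=|A|-r(X)+r(X\sm A)$ for $A\subseteq X$.
\end{proof}

\paragraph{Ears:}
An \emph{ear} of $U$ is a circuit of $H/U$. If $X\subseteq U$, every ear $Z$ of $U$ is contained in an ear of $X$ that
lies in $U\cup Z$. We call this a \emph{lift} of $Z$. An \emph{ear sequence over $X$} is a sequence $Z_1,\dots,Z_m$ in
which $Z_i$ is an ear of $X\cup Z_1\cup\dots\cup Z_{i-1}$.

Let $U$ be the union of $X$ and such a sequence. Choose any one element from each ear. The other elements of $U\sm X$
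form a basis of $(H|U)/X$. The \emph{fundamental cycle} of the element chosen in $Z_i$ is the cycle of $(H|U)/X$ that
is $1$ there and $0$ at the other chosen elements. Its support is a circuit that contains $Z_i$ and avoids the later
ears.

Two elements of $U\sm X$ are in the same \emph{series class} if each cycle in $\cC_H(U)$ vanishes at both or at
neither. The series classes are the parallel classes of the dual of $(H|U)/X$, which is loopless and has rank $m$. Each
class lies within one ear.

\paragraph{Sparsity:}
We use the following theorem of Geelen and Whittle~\cite{GW}.
\begin{Lem}\label{Lem:Sparse}
There is an integer $c$ such that every simple matroid over $\GF(q)$ of rank $r$ with no $M(K_h)$-minor has at most
$cr$ elements.
\end{Lem}
The next lemma is a weighted form of the argument in~\cite{DHKMU}. It is proved in Appendix~\ref{app:Short}.
\begin{Lem}\label{Lem:Short}
There is a constant $c_1\ge1$ with the following property. Let $H$ have no $M(K_h)$-minor, let its elements have
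non-negative rational lengths with sum $\ell$, and let $\delta>0$. In polynomial time we can find circuits of length at
most $\delta$ that span a subspace of codimension at most $c_1\ell/\delta$ in the cycle space.
\end{Lem}

\section{Approximating Branch-Width}\label{sec:Approx}
We begin with the simpler of our two algorithms.
\begin{theorem}\label{Thm:Approx}
Let $M$ have branch-width $k$, and suppose that it has no $M(K_h)$-minor or no $M^*(K_h)$-minor. A branch-decomposition
of width $O((k+1)\sqrt{\log(k+2)})$ can be found in expected polynomial time, with an exponent independent of $h$
and $q$.
\end{theorem}
By duality, assume that $M$ has no $M(K_h)$-minor. The following lemma replaces Menger's theorem.
\begin{Lem}\label{Lem:Pairs}
Given disjoint sets $A,B\subseteq E$ of size $s$, we can find in polynomial time either
\begin{enumerate}
\item a set $Y$ with $A\subseteq Y\subseteq E\sm B$ and $\lambda(Y)<s$, or
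\item $\Omega(s)$ disjoint pairs in $A\times B$ such that every $Y\subseteq E$ separates at most $\lambda(Y)$ of them.
\end{enumerate}
\end{Lem}
\begin{proof}
Tutte's linking theorem~\cite{Oxley}, which is algorithmic by matroid intersection, gives the first outcome or a minor
$H$ on $A\cup B$ with $\lambda_H(A)=s$. In the latter case $A$ and $B$ are bases of $H$.

We build an ear sequence in $H$. Let $U$ be its current union, and suppose that $H/U$ has rank $s'>0$. Both $A\sm U$
and $B\sm U$ span $H/U$, so they contain bases $A'$ and $B'$. The matroid $(H/U)|(A'\cup B')$ has $2s'$ elements and a
cycle space of dimension $s'$. Lemma~\ref{Lem:Short} finds in it a circuit with at most $2c_1+1$ elements. This circuit
meets both $A'$ and $B'$, and we take it as the next ear.

We obtain at least $s/(2c_1+1)$ ears, and we pick a pair in $A\times B$ from each. Circuits are connected, so by
Lemma~\ref{Lem:Basic}(b) a set $Y$ splits at most $\lambda(Y)$ of the ears.
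\end{proof}

\begin{Lem}\label{Lem:Split}
Let $M$ have branch-width at most $k$. Let $T\subseteq E$ have size $m=\lceil C(k+1)\sqrt{\log(k+2)}\rceil$, where $C$
is a large constant. In expected polynomial time we can find $Y$ with $\lambda(Y)<\min\{|T\cap Y|,|T\sm Y|\}$.
\end{Lem}
\begin{proof}
Consider symmetric $T\times T$ matrices $G$ with unit diagonal, and put $d_G(a,b)=2-2G_{ab}$. Call $G$ \emph{spread} if
it is positive semidefinite, $d_G$ satisfies the triangle inequality, and $\sum_{\{a,b\}}d_G(a,b)\ge m^2/2$. For spread
$G$, the structure theorem of Arora, Rao, and Vazirani~\cite{ARV} finds, in expected polynomial time, sets
$A,B\subseteq T$ of equal size $\Omega(m)$ at $d_G$-distance $\Omega(1/\sqrt{\log m})$. Lemma~\ref{Lem:Pairs} then gives
the desired $Y$ or a set $\Pi$ of pairs with
\[
  \sum_{(a,b)\in\Pi}d_G(a,b)=\Omega\big(m/\sqrt{\log m}\big)>4k+2 .
\]

Some edge of an optimal branch-decomposition displays a set $Y^*$ of order at most $k$ with
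$m/3\le|T\cap Y^*|\le2m/3$. Let $v\in\{\pm1\}^T$ indicate $Y^*$. Let $\mathcal B$ be the set of matrices whose
off-diagonal entries are within $m^{-3}$ of those of $(1-1/m)vv^{\top}+I/m$. This central matrix has slack at least
$1/m$ in its eigenvalues and in its triangle inequalities, and its distance sum is at least $(1-1/m)8m^2/9$. Hence every
$G'\in\mathcal B$ is spread. Since $Y^*$ separates at most $k$ pairs of $\Pi$, we also have $\sum_\Pi d_{G'}\le4k+2$.

Thus, for any $G$, we either find $Y$ or find a hyperplane separating $G$ from $\mathcal B$. The volume of $\mathcal B$
is $2^{-O(m^2\log m)}$, so the ellipsoid method finds $Y$ within $m^{O(1)}$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Approx}]
Try $k=0,1,\dots$ in turn, abandoning a value when the ellipsoid method exceeds its step bound. Following~\cite{OS}, it
suffices to split any set $X$ with $|X|\ge2$ and $\lambda(X)\le m$ into two non-empty sets of order at most $m$. If
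$\lambda(X)<m$, split off one element.

Otherwise consider $\kappa(T)=\min\{\lambda(W):T\subseteq W\subseteq E\sm X\}$. This is the rank function of a matroid
of rank $m$ on $E\sm X$, and it can be evaluated by submodular minimization. Apply Lemma~\ref{Lem:Split} to a basis
$T$. Then $\lambda(X\cup Y)\ge\kappa(T\sm Y)=|T\sm Y|>\lambda(Y)$, so $\lambda(X\cap Y)<m$ by submodularity. In the same
way $\lambda(X\sm Y)<m$. Neither set equals $X$, so both are non-empty.
\end{proof}

\section{Minor-free Matroids}\label{sec:Sep}
We now state the main theorem and prove it from three lemmas. Their proofs occupy Sections~\ref{sec:Link}
and~\ref{sec:Heavy} and Appendix~\ref{app:Cheap}.
\begin{theorem}\label{Thm:Sep}
There is a constant $\beta>0$ and a deterministic polynomial-time algorithm for the following task. The input is a
$K_h$-free matroid $M$ on $E$, non-negative rational weights with $w(E)=1$, and a partition $\mathcal P$ of $E$ into
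parts of weight at most $1/2$. The output is a set $Y$ with
\[
  \beta\le w(Y)\le1-\beta\qquad\text{and}\qquad\lambda(Y)=O(\sqrt\Phi),\quad
  \text{where }\Phi=\sum_{P\in\mathcal P}\lambda(P)^2 .
\]
\end{theorem}

\paragraph{Blocks and shields:}
Let $A\subseteq U\subseteq E(H)\subseteq E$. An ear $Z$ of $U$ \emph{needs} $A$ if $Z$ is independent in $H/(U\sm A)$.
Equivalently, every cycle in $\cC_H(U\cup Z)$ that is non-zero on $Z$ is non-zero on $A$. A \emph{$t$-shield} of $A$ is
a set $S\subseteq E(H)\sm U$ with
\[
  w(A\cup S)\le1/2\qquad\text{and}\qquad\lambda_{H/(U\sm A)}(A\cup S)<t .
\]
A \emph{$t$-oracle} is given $U$ and disjoint sets $A,B\subseteq U$. It returns an ear of $U$ that needs both sets, or a
$t$-shield of one of them.

\begin{Lem}\label{Lem:Link}
There are constants $N,R,K$ and a polynomial-time procedure as follows. It is given an ear sequence $C_1,\dots,C_N$ over
$X$ in $H$, whose members we call \emph{blocks}, and a $t$-oracle for an integer $t\ge1$. Starting from
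$U=X\cup C_1\cup\dots\cup C_N$, it makes at most $R$ oracle calls, each on subsets of two different blocks, and it adds
every returned ear to $U$. Suppose that $H|U$ is $K_h$-free throughout. Then the procedure ends with a block $C_i$
consisting of $K'\le K$ series classes, and with sets $S_1,\dots,S_{K'}$ disjoint from $U$, such that
\[
  w(S_l)\le1/2,\qquad\lambda_{H/U}(S_l)<t,\qquad\lambda_{H/(U\sm C_i)}(C_i\cup S)\le K't-1,
\]
where $S=S_1\cup\dots\cup S_{K'}$.
\end{Lem}

\paragraph{Parameters:}
If $\Phi=0$, a suitable union of parts proves the theorem, so let $\Phi\ge1$. Define the constants
\[
  \eta=\frac1{2N+4R+4K},\qquad\Lambda=4N+1,\qquad L=8+\frac{3(N+1)}\eta,
\]
and the following quantities, all of which are $\Theta(\sqrt\Phi)$:
\[
  \theta=\lceil2\sqrt{c_1\Phi}\rceil,\qquad d_i=(L+2)^{N-i}(K+2R+1)\theta,\qquad D=d_0,\qquad\tau=20D .
\]
Choose a constant $\beta\le1/4$ with $\Lambda\sqrt\beta\le1$ and $\tau\sqrt\beta\le\sqrt\Phi$. Then
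$\Lambda\tau\beta\le\sqrt\Phi\le\theta$. We may assume that every part has weight less than $\beta$, since any other
part is a valid output.

\paragraph{Cost:}
For a matroid $H$ on a subset of $E$, define the \emph{cost} of $X$ by
\[
  \rho_H(X)=\min\{\lambda_H(Y)+\tau w(Y):X\subseteq Y\subseteq E(H)\}.
\]
This function is monotone and submodular, and $\rho_H(\emptyset)=0$. Its value and a minimizer can be computed by
submodular minimization. For disjoint $U$ and $Z$, monotonicity under minors and Lemma~\ref{Lem:Basic}(a) give
\begin{equation}\label{eq:rho}
  \rho_H(U\cup Z)-\rho_H(U)\le\rho_{H/U}(Z)\le\rho_H(Z).
\end{equation}

\paragraph{The halting rule:}
Call $H$ \emph{faithful} if $\rho_M\le\rho_H+2D$ on subsets of $E(H)$. Suppose that, in a faithful $H$, we meet a set
$X$ with $\rho_H(X)\le3D+\tau/2$ and $w(X)\ge\beta$. Then $\rho_M(X)\le3\tau/4$. A minimizer $Y$ for $\rho_M(X)$ has
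$\beta\le w(Y)\le3/4$ and $\lambda_M(Y)\le\tau$, so we output it and \emph{halt}.

We always apply this rule to the output of Lemma~\ref{Lem:Link}, which we only use with $t\le\theta$, $\rho_H(U)\le D$,
and $w(U)<\beta$. Add $S_1,S_2,\dots$ to $U$ one at a time. As long as the previous union has weight less than $\beta$,
the next one has cost at most $D+K\theta+\tau(\beta+1/2)\le3D+\tau/2$, by~\eqref{eq:rho}. So, unless we halt,
\begin{equation}\label{eq:small}
  w(U\cup S)<\beta .
\end{equation}

The next two lemmas supply the cheap and the expensive circuits.
\begin{Lem}\label{Lem:Cheap}
In any minor of $M$, we can find in polynomial time circuits $Z$ with $\rho_M(Z)\le\theta$ that span a subspace of
codimension less than $\theta$ in the cycle space of that minor.
\end{Lem}
\begin{Lem}\label{Lem:Heavy}
Let $\rho_M(X_0)\le D$, $w(X_0)<\beta$, and $\theta\le d\le D/L$. In polynomial time we can either halt or find an ear
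$C$ of $X_0$ with $d<\rho_{M/X_0}(C)\le Ld$.
\end{Lem}
We also need to know that a cheap ear cannot hide an expensive set.
\begin{Lem}\label{Lem:Shadow}
If $A\subseteq U$ and $Z$ is an ear of $U$, then
$\rho_{M/(U\sm A)}(A)\le\rho_{M/((U\cup Z)\sm A)}(A)+\rho_{M/U}(Z)+1$.
\end{Lem}
\begin{proof}
Let $A\cup S$ and $Y$ be minimizers for the two costs on the right. By Lemma~\ref{Lem:Basic}(a),
$\lambda_{M/U}(S\cup Y)\le\lambda_{M/(U\cup Z)}(S)+\lambda_{M/U}(Y)$. Moreover,
$\cC_M(E\sm(S\cup Y))\subseteq\cC_M(E\sm S)$ and $\dim\cC_M(U\cup Z)|_A\le\dim\cC_M(U)|_A+1$. By
Lemma~\ref{Lem:Basic}(c), the set $A\cup S\cup Y$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sep}]
Start with $U=\emptyset$. For $i=1,\dots,N$, apply Lemma~\ref{Lem:Heavy} with $X_0=U$ and $d=d_i$, and add the
resulting ear $C_i$ to $U$. Then run Lemma~\ref{Lem:Link} in $M$ with $t=\theta$ and the following oracle.
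Lemma~\ref{Lem:Inter} below gives either a $\theta$-shield, or a set $I$ such that $(M/U)|I$ has a cycle space of
dimension at least $\theta$ and all its circuits need both $A$ and $B$. In the second case Lemma~\ref{Lem:Cheap} finds
such a circuit with $\rho_M\le\theta$, and we return it.

The $d_i$ satisfy $\sum_{j>i}(L+1)d_j=d_i-d_N$. So~\eqref{eq:rho} gives $\rho_M(U)\le D-d_N+R\theta\le D$ at all times,
and the halting rule keeps $w(U)<\beta$.

Suppose that we never halt, and let $U$, $C_i$, and $S$ be the output of Lemma~\ref{Lem:Link}. By~\eqref{eq:small},
$\rho_{M/(U\sm C_i)}(C_i)\le K\theta+\tau\beta\le(K+1)\theta$. Apply Lemma~\ref{Lem:Shadow} with $A=C_i$ to every ear
added after $C_i$. This gives
\[
  d_i<(K+1)\theta+\sum_{j>i}(Ld_j+1)+R(\theta+1)\le d_N+(d_i-d_N),
\]
a contradiction. So the algorithm halts, and its output is valid.
\end{proof}

\section{Linking the Blocks}\label{sec:Link}
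We first show how matroid intersection finds ears that need two given sets. We then prove Lemma~\ref{Lem:Link}.
\begin{Lem}\label{Lem:Inter}
Let $A$ and $B$ be disjoint subsets of $U$. The following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Find a $t$-shield of $A$ or of $B$, or a set $I$ such that $(H/U)|I$ has a cycle space of dimension at least
$t$ and all its circuits need both $A$ and $B$.
\item[(b)] Given $W$ such that $(H/U)|W$ is connected and contains an ear needing $A$ and an ear needing $B$, find an
ear in $W$ that needs both.
\end{enumerate}
\end{Lem}
\begin{proof}
In (a), put $W=E(H)\sm U$. Let $I\subseteq W$ be a largest set independent in both $H/(U\sm A)$ and $H/(U\sm B)$. Every
ear in $I$ needs both sets. Edmonds' intersection theorem~\cite{Oxley} gives a partition $(S,O)$ of $W$ with
$|I|=r_{H/(U\sm B)}(S)+r_{H/(U\sm A)}(O)$.

In (a) we are done unless $|I|<r(H/U)+t$. In that case Lemma~\ref{Lem:Basic}(c) gives
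$\lambda_{H/(U\sm A)}(A\cup S)<t$ and $\lambda_{H/(U\sm B)}(B\cup O)<t$. One of the disjoint sets $A\cup S$ and $B\cup O$
has weight at most $1/2$.

In (b) we have $|I|>r_{H/U}(W)$, so $I$ contains an ear. If $S$ and $O$ are non-empty, the inequality follows from
connectivity. If $S=\emptyset$, it holds because $W$ contains an ear needing $A$. The case $O=\emptyset$ is symmetric.
\end{proof}

The procedure of Lemma~\ref{Lem:Link} has $h$ \emph{phases}. Each phase has one \emph{step} for each pair
$\{i,j\}\subseteq\{1,\dots,N\}$. Number all the steps consecutively, and write $i\in s$ if $i$ belongs to the pair of
step $s$. The following Ramsey-type lemma, proved in Appendix~\ref{app:Matrix}, determines $N$.
\begin{Lem}\label{Lem:Matrix}
There is an $N$ with the following property. Let $Q$ be a matrix over $\GF(q)$ with rows $a_1,\dots,a_N$, a row $g_s$
for each step $s$, and a column $x_{s,i}$ for each $i\in s$. Suppose that
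\begin{enumerate}
\item $Q(a_j,x_{s,i})\ne0$ if and only if $j=i$, and
\item $Q(g_s,x_{s,i})\ne0$, and $Q(g_{s'},x_{s,i})=0$ for $s'<s$.
\end{enumerate}
Then the matroid of $[\,I\mid Q\,]$ is not $K_h$-free.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{Lem:Link}]
At the start of a step with pair $\{i,j\}$, list the current series classes in $C_i$ and in $C_j$. Call the oracle once
for each listed $A\subseteq C_i$ and each listed $B\subseteq C_j$. Whenever it returns a shield of a set, \emph{mark}
all elements of that set.

If there are $m$ ears at the start of a step, there are at most $cm$ classes by Lemma~\ref{Lem:Sparse}. The step
therefore makes at most $(cm)^2$ calls. So the total number of calls is at most a constant $R$, and we take $K=c(N+R)$.
Series classes only get refined, so each final class is either entirely marked or entirely unmarked.

We claim that some block is entirely marked. If not, choose an unmarked element $a_i$ in each $C_i$, and choose any
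element in each of the other ears. Consider a step $s$ with pair $\{i,j\}$. The call on the listed classes $A\ni a_i$
and $B\ni a_j$ returned an ear, since otherwise $a_i$ or $a_j$ would be marked. Let $g_s$ be the element chosen in that
ear. Its fundamental cycle vanishes at $a_i$. As the ear needs $A$, the cycle is non-zero at some $x_{s,i}\in A$. Define
$x_{s,j}\in B$ in the same way.

Let $Q$ record the values of the fundamental cycles of the $a_j$ and the $g_s$ at the elements $x_{s,i}$. A cycle that
existed before step $s$ vanishes at $x_{s,i}$ exactly when it vanishes at $a_i$. So $Q$ satisfies both conditions of
Lemma~\ref{Lem:Matrix}, and in particular the $x_{s,i}$ are distinct. But $[\,I\mid Q\,]$ represents the dual of a minor
of $H|U$, which is $K_h$-free. This contradiction proves the claim.

Let $C_i$ be entirely marked, with final classes $A_1,\dots,A_{K'}$. Each $A_l$ lies in a set that received a shield.
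Let $S_l$ be that shield minus the final $U$. By monotonicity under minors,
$\lambda_{H/(U\sm A_l)}(A_l\cup S_l)\le t-1$, and hence $\lambda_{H/U}(S_l)<t$. Since $\dim\cC_H(U)|_{A_l}=1$,
Lemma~\ref{Lem:Basic}(c) gives
\[
  \lambda_{H/U}(S_l)+\dim\cC_H(E(H)\sm S_l)|_{A_l}\le t .
\]
Summing over $l$ yields $\lambda_{H/U}(S)+\dim\cC_H(E(H)\sm S)|_{C_i}\le K't$. Since $\dim\cC_H(U)|_{C_i}\ge1$, a second
use of Lemma~\ref{Lem:Basic}(c) completes the proof.
\end{proof}

\section{Finding Expensive Circuits}\label{sec:Heavy}
This section proves Lemma~\ref{Lem:Heavy}. We show that, until a suitable circuit turns up, we can use circuits of one
cost to produce either a circuit of larger cost or a cheap set of large weight.

\subsection{Keeping circuits light}
Put $M'=M/X_0$. We keep a list of circuits of $M'$ with $\rho_{M'}\le d$, starting with those of
Lemma~\ref{Lem:Cheap}. Let $H$ be the matroid on $E\sm X_0$ whose cycle space is the span of the list. It need not be
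$K_h$-free.

Passing from $M'$ to $H$ lowers each of the two terms in $\lambda(Y)=\dim\cC(E\sm X_0)|_Y-\dim\cC(Y)$ by an amount
between $0$ and $\theta$. So $|\rho_H-\rho_{M'}|\le d$, and $H$ is faithful by~\eqref{eq:rho}. For the rest of the
section, $\rho$, $\lambda$, and ears refer to $H$. A set is \emph{light} if its cost is at most $2d$. The listed
circuits are light. We may assume:
\begin{quote}
$(\ast)$ For each set $Y$ with $\rho(Y)\le(L-1)d$ that we examine, $H|Y$ is $K_h$-free and each circuit of $H|Y$ that we
compute is light.
\end{quote}
To enforce this, note that $\rho_{M'}(Y)\le Ld$. So any circuit of $M'|Y$ with $\rho_{M'}>d$ proves the lemma, and we
return it. Compute a basis of $\cC_{M'}(Y)$ consisting of circuits, and test each of them in this way. If one of them is
not a cycle of $H$, add it to the list and start again. This happens fewer than $\theta$ times. Otherwise $H|Y=M'|Y$. We
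test each circuit of $H|Y$ that we compute, and if it is not returned then it is light. By lifting, the same applies to
any ear in $Y$ of a subset of $Y$.

\begin{Lem}\label{Lem:Oracle}
For sets $U$ with $\rho(U)\le(L-7)d$, there is a polynomial-time $1$-oracle in $H$ that returns only light ears.
\end{Lem}
\begin{proof}
Restrict the listed circuits to $E(H)\sm U$ and decompose them into ears. This gives a family $\mathcal E$ of light ears
spanning the cycle space of $H/U$. Lemma~\ref{Lem:Inter}(a) gives a $1$-shield, which we return, or an ear $Z_0$ that
needs $A$ and $B$.

An ear fails to need $A$ exactly when it is the restriction of a cycle vanishing on $A$, and such restrictions form a
subspace. Hence some $Z_A\in\mathcal E$ in the component of $H/U$ containing $Z_0$ needs $A$. Choose $Z_B$ similarly.
Since $\mathcal E$ spans the cycle space, $Z_A$ and $Z_B$ are joined by a chain of members of $\mathcal E$ in which
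consecutive members intersect.

The union of two intersecting light ears is connected in $H/U$. So any two of its elements lie in a common ear inside
it, which can be found in polynomial time and is light by $(\ast)$. Applying this along the chain gives a light ear $Z$
that meets both $Z_A$ and $Z_B$. Now apply Lemma~\ref{Lem:Inter}(b) to $W=Z_A\cup Z\cup Z_B$. Since
$\rho(U\cup W)\le(L-1)d$, the resulting ear is light.
\end{proof}

\subsection{The recursion}
Define the potential $\psi(X)=\Lambda\tau w(X)-\rho(X)$. For $a>0$, the procedure $\textsc{Grow}(X,a)$ returns either
\begin{enumerate}
\item[(E)] a light ear $Z$ of $X$ with $\rho(X\cup Z)-\rho(X)\ge a$, or
\item[(S)] a set $X'\supseteq X$ with $w(X')<\beta$ and $\psi(X')\ge\psi(X)+Na$.
\end{enumerate}
We call $\textsc{Grow}(\emptyset,3d)$. For this call (E) is impossible, by the definition of light. So is (S), since
$\psi(X')\le\Lambda\tau\beta\le d$. The call must therefore be interrupted: by the halting rule, by a circuit that proves
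Lemma~\ref{Lem:Heavy}, or by a restart. It remains to describe the procedure. We check at the end that all its sets are
cheap enough for $(\ast)$, Lemma~\ref{Lem:Oracle}, and the halting rule to apply.

\paragraph{Closing $X$:}
Let $Y$ be a minimizer for $\rho(X)$. While some $e\notin Y$ has $\rho(Y\cup\{e\})<\rho(Y)+\tau w(e)+1$, replace $Y$ by
a minimizer for $\rho(Y\cup\{e\})$. As $\lambda$ is integral, such a step does not increase $\lambda(Y)$. So it does not
decrease $\psi(Y)=(\Lambda-1)\tau w(Y)-\lambda(Y)$. Let $\bar X$ be the final set, and put
\[
  \sigma(Z)=\rho(\bar X\cup Z)-\rho(\bar X).
\]
Then $\psi(\bar X)\ge\psi(X)$. Every element outside $\bar X$ has $\sigma\ge1$ and is not a coloop. Such elements exist,
because $w(X_0\cup\bar X)<1$.

Whenever we meet an ear $Z$ of a superset of $\bar X$ with $\sigma(Z)\ge a$, we lift it to an ear of $X$ and return
that. It satisfies (E) by $(\ast)$ and submodularity. If $a\le1$, any light ear of $\bar X$ will do, and one is contained
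in a listed circuit. Otherwise put $\Delta=\eta a$ and $b=a-\Delta\ge2a/3$. We may assume from now on that every such
ear that we meet has $\sigma<a$.

\paragraph{Collecting blocks:}
Start with $U=W=\bar X$, and call $\textsc{Grow}(W,b)$ repeatedly. If the call returns a set, that set replaces $W$. If
it returns an ear, lift the ear to an ear $C$ of $U$, and add $C$ to both $U$ and $W$. By submodularity this increases
$\rho(U)$ by at least $b$ and decreases $\psi(W)$ by less than $a$.

If three sets are returned before we have $N$ ears, then $\psi(W)\ge\psi(X)+3Nb-Na\ge\psi(X)+Na$, and we return $W$ as
(S). Otherwise we discard $W$. We now have an ear sequence $C_1,\dots,C_N$ over $\bar X$. Each block has $\sigma<a$, and
by submodularity the union of any $s$ blocks has $\sigma\ge sb$.

\paragraph{Ears through blocks are cheap:}
Consider an ear sequence over $\bar X$ with last ear $Z$, and choose an element from each ear. Let $z$ be the
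fundamental cycle of the element chosen in $Z$. Let $J$ be a union of earlier blocks, each of which is a circuit of
$H/\bar X$ on which $z$ is non-zero. We claim that we may assume
\begin{equation}\label{eq:two}
  \sigma(J)+\sigma(Z)<2a .
\end{equation}
In each block of $J$, move the chosen element to a place where $z$ is non-zero. The new fundamental cycle $z'$ is
obtained from $z$ by subtracting a non-zero multiple of each of these blocks. So the supports of $z$ and $z'$ are two
ears of $\bar X$ that both contain $Z$ and together cover $J$. We compute them. Both have $\sigma<a$, and submodularity
gives~\eqref{eq:two}.

There are two consequences. First, every block is a circuit of $H/\bar X$. Otherwise the first block that is not has a
fundamental cycle that is non-zero on an earlier block. Let $J$ be that earlier block and $Z$ the later one. The two
supports above cover $J\cup Z$, so the same submodular inequality gives $3b\le\sigma(J\cup Z)+\sigma(Z)<2a$, which is
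false. Second, if a later ear $Z$ needs subsets of two different blocks, then~\eqref{eq:two} gives
\begin{equation}\label{eq:tiny}
  1\le\sigma(Z)<2a-2b=2\Delta .
\end{equation}

\paragraph{Gaining weight:}
Run Lemma~\ref{Lem:Link} on the blocks, with $t=1$ and the oracle of Lemma~\ref{Lem:Oracle}. Let $U$, $C_i$, and $S$ be
its output. If it added no ear, every block is a single series class, so $K'=1$. If it added an ear, then $2\Delta>1$
by~\eqref{eq:tiny}. In both cases $\lambda_{H/(U\sm C_i)}(C_i\cup S)\le K'-1\le2K\Delta$.

Put $\mu=\tau w(C_i\cup S)$. By~\eqref{eq:rho} and~\eqref{eq:tiny},
\[
  Nb\le\sigma(U\cup S)\le\sigma(U\sm C_i)+2K\Delta+\mu\le(N-1)a+(2R+2K)\Delta+\mu .
\]
By the choice of $\eta$, this gives both $\mu\ge a/2$ and $\sigma(U\cup S)\le Na+\mu$. Therefore
\[
  \psi(U\cup S)-\psi(\bar X)\ge(\Lambda-1)\mu-Na\ge Na .
\]
In view of~\eqref{eq:small}, we can return $U\cup S$ as (S).

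\paragraph{Bounding the costs:}
In a call $\textsc{Grow}(X,a)$, each of the sets $Y$, $W$, and $U$ has potential at least $\psi(X)-(N+1)a$. The
parameters along a chain of nested calls sum to at most $3d/\eta$. So all these sets have $\psi\ge-3(N+1)d/\eta$. If such
a set has weight less than $\beta$, its cost is at most
\[
  \Lambda\tau\beta+3(N+1)d/\eta\le(L-7)d .
\]
Each of these sets is either returned as (S), or arises from an earlier one by a step that raises the cost by at most
$2d$. In the latter case its cost is at most $Ld\le D$, so we halt unless its weight is less than $\beta$. By induction,
all these sets have cost at most $(L-7)d$. We used $(\ast)$ only inside the union of such a set with at most three light
ears, which has cost at most $(L-1)d$.

\paragraph{Running time:}
A call makes at most $N+2$ recursive calls and does a polynomial amount of other work. The depth of the recursion is
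$O(\log d)$, and $d=O(|E|)$. So there are polynomially many calls, and there are fewer than $\theta$ restarts. This
proves Lemma~\ref{Lem:Heavy}.

\section{Applications}\label{sec:Applications}
\begin{theorem}\label{Thm:Order}
The elements of a $K_h$-free matroid of rank $r$ can be ordered, in deterministic polynomial time, so that every prefix
has order $O(\sqrt r)$.
\end{theorem}
\begin{proof}
Delete all loops and all but one element of each parallel class. By Lemma~\ref{Lem:Sparse}, $n\le cr$ elements remain.
If $n\ge2$, apply Theorem~\ref{Thm:Sep} with uniform weights and singleton parts, and let $Y$ be the output. Recursively
order $M/(E\sm Y)$ and $M/Y$, and concatenate the two orderings. By Lemma~\ref{Lem:Basic}(a) and the symmetry of
$\lambda$, the largest order of a prefix satisfies $f(n)\le O(\sqrt n)+f((1-\beta)n)$. So $f(n)=O(\sqrt n)$. Reinserting
the loops, and placing each parallel element next to its representative, adds at most $1$.
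\end{proof}
If no element has more than a third of the weight, some prefix has between one third and two thirds of it. So one
ordering provides a separator for every such weight function. Since $\lambda$ is invariant under duality, $r$ may be
replaced by $|E|-r$. Combining the bound with Theorem~\ref{Thm:Approx} gives a faster algorithm with a slightly larger
width.
\begin{Cor}
For a $K_h$-free matroid of rank $r\ge2$, a branch-decomposition of width $O(\sqrt{r\log r})$ can be found in expected
polynomial time, with an exponent independent of $h$ and $q$.
\end{Cor}

The next corollary shows that neither the bound nor the hypothesis of Theorem~\ref{Thm:Order} can be improved.
\begin{Cor}
Let $\mathcal M$ be a minor-closed class of $\GF(q)$-representable matroids. The largest branch-width of a member with
at most $n$ elements is $\Theta(n)$ if $\mathcal M$ contains all graphic or all cographic matroids. Otherwise it is
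$\Theta(\sqrt n)$ if $\mathcal M$ contains the cycle matroids of all planar graphs, and $O(1)$ if it does not.
\end{Cor}
\begin{proof}
A graph with a cycle of length at least two has the same branch-width as its cycle matroid~\cite{HM}, up to the additive
constant in our definition of $\lambda$. So cubic expanders and grids give the two lower bounds. A class that omits a
graphic and a cographic matroid is $K_h$-free for some $h$, so Theorem~\ref{Thm:Order} applies. Finally, excluding the
cycle matroid of a planar graph bounds the branch-width~\cite{GGW1}.
\end{proof}

\begin{Cor}
Let a linear code of length $n$ and dimension $r$ have a $K_h$-free matroid. An ordering of its coordinates whose trellis
has $2^{O(\sqrt r)}$ states per level can be found in polynomial time. Maximum-likelihood decoding on a memoryless
channel, the minimum distance, and the weight enumerator can all be computed in time $2^{O(\sqrt r)}n^{O(1)}$.
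\end{Cor}
\begin{proof}
Use the ordering of Theorem~\ref{Thm:Order} and a parity-check matrix. The syndrome of a prefix of a codeword lies in
the span of the columns of the prefix and in the span of the remaining columns. So it takes $q^{O(\sqrt r)}$ values.
These values are the states, and dynamic programming over them solves all three problems.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{Lem:Short}}\label{app:Short}
We use Haussler's packing lemma~\cite{Haussler} in the form stated in~\cite{DHKMU}. Suppose that a family of subsets of
$V$ has at most $Cm$ traces on every set of $m\ge1$ points, and that any two members differ in at least $\delta$ points.
Then the family has $O_C(|V|/\delta)$ members. By duplicating points, the same holds for rational lengths.

If $\ell\le\delta$, every circuit is short enough, so assume $\ell>\delta$. Fix a basis $B$ of $H$, and let
$v_e\in\GF(q)^B$ be the coordinate vector of $e\notin B$. Ignore the at most $4\ell/\delta$ elements outside $B$ that are
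longer than $\delta/4$. Among the others, greedily choose a maximal set $F$ in which any two vectors differ on
coordinates of total length more than $\delta/2$.

Each remaining $e$ has an $f\in F$ for which this fails. Expressing $v_e-v_f$ in the basis gives a cycle of length at
most $\delta$ whose only elements outside $B$ are $e$ and $f$. These cycles are independent, and their span has
codimension at most $|F|+4\ell/\delta$. We decompose them into circuits.

It remains to bound $|F|$. Associate with $f$ the set $\{(b,v_f(b)):b\in B\}$, and give the point $(b,\alpha)$ the length
of $b$. The trace of this set on $m$ points is determined by the restriction of $v_f$ to a set $B'$ of at most $m$
coordinates. These restrictions are columns of $H/(B\sm B')$, so by Lemma~\ref{Lem:Sparse} there are at most $qcm$ of
them. The packing lemma gives $|F|=O(\ell/\delta)$.

\section{Proof of Lemma~\ref{Lem:Cheap}}\label{app:Cheap}
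Let $H$ be the minor, and put $\gamma(P)=\lambda_M(P)+\tau w(P)\le2\sqrt\Phi\le\theta$. The cost in $M$ of any set is at
most the sum of $\gamma(P)$ over the parts that the set meets. In particular, a circuit inside one part has cost at most
$\theta$.

Choose a basis $B_P$ of each $H|(P\cap E(H))$, and let $B=\bigcup_PB_P$. The cycle space of $H$ is the direct sum of
$\cC_H(B)$ and the span of the fundamental circuits within the parts. We output those circuits.

As $B_P$ is independent, $\cC_H(B)|_{B_P}$ has dimension $\lambda_{H|B}(B_P)\le\lambda_M(P)$. So there is a set
$T_P\subseteq B_P$ of at most $\lambda_M(P)$ elements such that a cycle in $\cC_H(B)$ vanishing on $T_P$ vanishes on
$B_P$. Let $T=\bigcup_PT_P$. Restriction to $T$ maps $\cC_H(B)$ bijectively onto the cycle space of $(H|B)/(B\sm T)$.

Give each element of $T_P$ the length $\gamma(P)$. The cost of the support of a cycle in $\cC_H(B)$ is then at most the
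length of its restriction to $T$. Since $\sum_Pw(P)^2\le\beta$, the Cauchy--Schwarz inequality bounds the total length by
\[
  \sum_P\lambda_M(P)\gamma(P)\le\Phi+\tau\sqrt{\beta\Phi}\le2\Phi .
\]
Lemma~\ref{Lem:Short} with $\delta=\theta$ gives codimension at most $2c_1\Phi/\theta<\theta$. Extend the circuits that it
finds to cycles in $\cC_H(B)$, and decompose these into circuits.

\section{Proof of Lemma~\ref{Lem:Matrix}}\label{app:Matrix}
Suppose that the matroid is $K_h$-free. Then so is the matroid of $[\,I\mid Q'\,]$ whenever $Q'$ is a submatrix of $Q$
or the transpose of one. Scale the columns so that $Q(a_i,x_{s,i})=1$. Put
\[
  p=2c+2,\qquad m=2p+p^{2^{2p+1}},\qquad N_l=m^{3(h-l)}hq^{h^2},\qquad N=N_0 .
\]
Say that $g_s$ \emph{hits} $i$ if it has a non-zero entry in a column $x_{s',i}$ of the same phase. We try to construct
sets $\{1,\dots,N\}=V_0\supseteq V_1\supseteq\dots\supseteq V_h$ with $|V_l|=N_l$, such that some row $g^l$ of phase $l$
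hits every member of $V_l$.

\paragraph{The construction succeeds:}
For each $i\in V_h$ and each $l$, choose a column $x_{s,i}$ of phase $l$ in which $g^l$ is non-zero. Let $v_{l,i}$ be its
restriction to the rows $g^1,\dots,g^h$. For fixed $i$, the vectors $v_{1,i},\dots,v_{h,i}$ form a triangular matrix with
non-zero diagonal, so they are independent. There are at most $q^{h^2}$ such matrices, so $h$ indices $i$ share the same
vectors $v_1,\dots,v_h$.

Keep the rows $a_i$ of these indices and the rows $g^l$. The chosen columns become $e_i+v_l$, where $e_i$ is the unit
vector of row $a_i$. They represent $M(K_{h,h})$, which has an $M(K_h)$-minor. This is a contradiction.

\paragraph{The construction fails in phase $l$:}
Every row of this phase hits fewer than $N_l=N_{l-1}/m^3$ members of $V_{l-1}$. Call a triple in $V_{l-1}$ \emph{bad} if
the row of one of its pairs hits the third member. There are fewer than $N_{l-1}^3/(2m^3)$ bad triples. A random
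$m$-subset of $V_{l-1}$ contains a given triple with probability at most $(m/N_{l-1})^3$. So some $m$-subset contains no
bad triple.

We work inside this subset and this phase, and we name the steps by their pairs. A column $x_{ij,i}$ is now non-zero only
in row $a_i$ and in rows $g_{ij'}$. Call $2p$ of the indices \emph{left}, and let $J$ be the set of the others.

Let $i$ be a left index and let $|J|=u^2$. We can shrink $J$ to $u$ members so that one of the following holds:
\begin{enumerate}
\item[(i)] some column belonging to $i$ is non-zero in every row $g_{ij}$ with $j\in J$;
\item[(ii)] $Q(g_{ij'},x_{ij,i})=0$ for all distinct $j,j'\in J$.
\end{enumerate}
Indeed, (i) can be arranged unless every column belonging to $i$ has fewer than $u$ non-zero entries in these rows. In
that case, repeatedly keep the remaining $j$ whose step is earliest, and discard every other $j'$ with
$Q(g_{ij'},x_{ij,i})\ne0$. This keeps at least $u$ indices, and they satisfy (ii).

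Do this for all left indices in turn. This leaves $|J|=p^2$. Keep $p$ left indices of the same type. Assign to each pair
$\{i,i'\}$ of them its own $j\in J$, and let $s<s'$ be the steps of $ij$ and $i'j$. Select a submatrix as follows.
\begin{itemize}
\item For each pair, take the rows $g_s$ and $g_{s'}$ and the column $x_{s,j}$. If $Q(g_{s'},x_{s,j})=0$, also take the
row $a_j$ and the column $x_{s',j}$.
\item For each left index $i$ of type (i), take the column given by (i). For type (ii), take the row $a_i$ and the column
$x_{ij,i}$ for each selected row $g_{ij}$.
\end{itemize}
The bipartite graph of non-zero entries of this submatrix is a subdivision of $K_p$. Its branch vertices are all rows or
all columns. After transposing if necessary, we have a matrix $Q'$ in which they are all rows.

Each column of $Q'$ has exactly two non-zero entries. In $[\,I\mid Q'\,]$, contract all but one of the columns along each
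subdivided edge. The resulting minor has rank $p$, and the unit vectors of the branch rows form a basis. For each two of
these basis vectors, a remaining column is a combination of exactly those two. So the minor has at least
$\binom p2>cp$ pairwise non-parallel non-loop elements, contrary to Lemma~\ref{Lem:Sparse}.

\end{document}
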